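\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Long-time semiclassical dynamics of interacting Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trapped Bose-Einstein condensate is commonly modeled as a wave packet of simple shape whose center obeys a classical equation. Interatomic interactions have been thought to restrict such models to short times. In this paper we prove that, in a one-dimensional harmonic trap with a weak optical lattice, interactions have the opposite effect. Without them, a lattice of depth $\alpha$ destroys an oscillating coherent state in a time $1/\alpha$. For any lattice speed and all interaction strengths $g$ outside a countable set, a displaced ground state of the Gross-Pitaevskii equation instead keeps its shape to $O(\alpha)$ for longer than any power of $1/\alpha$, uniformly in the amplitude of the oscillation. For weak interactions and a static or commensurately moving lattice there are no exceptional values: once $|g|\gg|\alpha|$, the packet survives for a time $|g/\alpha|^{c/|g|}$. This threshold is sharp up to a constant. We also obtain a classical equation for $\langle x\rangle$ with a rigorous error bound.
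\end{abstract}

\maketitle

Well below the transition temperature, the atoms of a dilute Bose-Einstein condensate (BEC) share a single wave function $\psi$, which evolves according to the Gross-Pitaevskii equation (GPE)\cite{Review}. In one dimension, with $\hbar$, the atomic mass and the trap frequency set to unity, this is
\begin{equation}
i\frac{\partial\psi}{\partial t}=\left[-\frac12\frac{\partial^2}{\partial x^2}+V_{\rm ext}(x,t)+g|\psi|^2\right]\psi ,\label{GPE}
\end{equation}
where $\psi$ is normalized to one and $g$, often written $U_0$, is the interaction strength. The potential
\begin{equation}
V_{\rm ext}=\tfrac12x^2-\alpha[\cos(kx-\Omega t)-1]+\beta x\label{ExtV}
\end{equation}
combines a harmonic trap, an optical lattice of depth $\alpha$ and speed $\Omega/k$, and a tilt $\beta$.

A familiar way to simplify the GPE is to assume that $\psi$ stays Gaussian\cite{PG}. For the potential of Eq.~(\ref{ExtV}), Choi and Sundaram\cite{CS} obtained in this way
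\begin{equation}
\frac{d^2\langle x\rangle}{dt^2}=-\langle x\rangle-\beta-\alpha k e^{-\rho^2k^2/2}\sin(k\langle x\rangle-\Omega t),\label{CSeq}
\end{equation}
together with an equation for the width $\rho$. After comparing with numerical solutions, they concluded that the description suits short times and that interactions make a BEC less classical. (Their further argument, which absorbs $g$ into an effective Planck constant, needs a force proportional to $\rho^{-3}$. The interaction energy $g/(4\sqrt\pi\rho)$ of a one-dimensional Gaussian gives $\rho^{-2}$.) More flexible trial functions have since been developed for harmonic traps\cite{Recent}. Moulieras {\it et al.}\cite{Moulieras} proposed displaced ground states as the coherent states of the GPE. They found numerically that anharmonicity can split such a state into a coherent and an incoherent part.

Rigorous results cover other regimes. Nonlinear wave packets have been controlled as $\hbar\to0$ up to times logarithmic in $\hbar$\cite{CF}. For small $g$ and $\alpha=0$, the averaged GPE has been justified on the time scale $1/|g|$, and coherent states are known to maximize the averaged interaction energy\cite{Fennell}. Arbitrary polynomial times have been reached for small solutions, after modifying the harmonic oscillator to remove its resonances\cite{GIP}. The closest result is that of Bambusi and Maspero\cite{BM}, who followed a slow, untrapped bright soliton in a weak static potential for arbitrary polynomial times, under spectral hypotheses. Their proof relies on radiation escaping to infinity, which cannot happen in a trap.

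In this paper we ask how long a trapped condensate can continue to move as a single classical particle. We find that in a weak lattice this time is greatly lengthened by interactions of either sign. The interactions detune the internal modes from the harmonics of the center-of-mass motion, and the number of quasiparticles then becomes an adiabatic invariant. No spectral hypothesis is needed, and the oscillation may have any amplitude.

Let $H=\frac12(p^2+x^2-1)$, with eigenfunctions $h_j$ and eigenvalues $j=0,1,\dots$. Let $\phi>0$ be the normalized ground state, $(H+g\phi^2)\phi=\mu\phi$. Shifting $x$ by $\beta$ and changing the overall phase turns the GPE into
\begin{equation}
i\partial_t\psi=[H-\mu+g|\psi|^2+\alpha W]\psi ,\label{eq}
\end{equation}
where $W={\rm Re}[e^{i\Omega t}w(x)]$ and $w=-e^{-ik(x-\beta)}$. We allow any measurable $w$ with $|w|\le1$, so that disorder is also included. The displaced ground states $D\phi$, with $D=e^{i\vartheta+i(Px-Xp)}$, form a manifold ${\cal M}$. We measure the loss of shape by the $L^2$ distance
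\begin{equation}
\delta(\psi)=\min_D\|\psi-D\phi\| .
\end{equation}
The best fidelity with a state in ${\cal M}$ is $(1-\delta^2/2)^2$. Our two main results are as follows.

(I) {\it Fix any real $\Omega$. For every real $g$ outside a countable set and every integer $s\ge1$, there are $C,\eta_0>0$ such that $\delta(\psi(0))+|\alpha|\le\eta\le\eta_0$ implies}
\begin{equation}
\delta(\psi(t))\le C\eta\quad{\rm for}\quad 0\le t\le\eta^{-s}.\label{resI}
\end{equation}

(II) {\it Fix a rational $\Omega$, possibly zero. There are $C,c>0$ such that $0<|g|\le c$ and $\delta(\psi(0))+|\alpha/g|^{1/2}\le\eta\le c$ imply}
\begin{equation}
\delta(\psi(t))\le C\eta\quad{\rm for}\quad 0\le t\le\eta^{-c/|g|}.\label{resII}
\end{equation}

The constants depend only on $(g,\Omega,s)$ in (I), and only on the denominator of $\Omega$ in (II). In particular, they do not depend on $w$ or on the initial displacement. For small $g$ we have $\phi=h_0+O(g)$, so (II) also shows that a Gaussian coherent state stays nearly Gaussian. Below, $C$ and $c$ denote positive constants that may change from line to line.

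We shall use some standard properties of Eq.~(\ref{eq}). On bounded time intervals one has the Strichartz estimate $\|e^{-itH}u\|_{L^8_tL^4_x}\le C\|u\|$ and its inhomogeneous counterpart\cite{Cazenave}. The Duhamel equation can therefore be solved by contraction in $C_tL^2_x\cap L^8_tL^4_x$, and conservation of the norm extends the solution to all times. The evolution over a bounded time is an analytic map of $L^2$, regarded as a real space. Its derivatives in the data and in the lattice amplitude are bounded on bounded sets, and it preserves the symplectic form ${\rm Im}\langle\cdot,\cdot\rangle$.

For $\alpha=0$, multiplication by $e^{-itH}De^{itH}$ maps solutions to solutions, which is Kohn's theorem\cite{Kohn}. Hence ${\cal M}$ is invariant, and each of its points returns to itself after a time $2\pi$. For $\alpha\ne0$, it follows that $\delta+|\alpha|$ grows by at most a constant factor over a bounded time. It is thus enough to prove (I) and (II) at equally spaced times.

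We begin with the excitations of the ground state. Let $\phi$ for now be any positive normalized stationary state. A perturbation $v=v_1+iv_2$ obeys $\dot v_1=L_-v_2$ and $\dot v_2=-L_+v_1$, where
\begin{equation}
L_-=H-\mu+g\phi^2,\qquad L_+=L_-+2g\phi^2 .
\end{equation}
With $m=-\phi'/\phi$ and $S=\partial_x+m$, we have $L_-=\frac12S^\dagger S$. The function $\phi$ is of Schwartz class and $m\sim x$ at infinity. Consequently $S^\dagger$ maps the Schwartz functions one-to-one onto those orthogonal to $\phi$, with inverse $v\mapsto\phi^{-1}\int_x^\infty\phi v$.

Put $q=m'+g\phi^2$. Differentiating the stationary equation $m^2-m'=x^2-1-2\mu+2g\phi^2$ gives
\begin{equation}
m''=2m(q+g\phi^2)-2x,\qquad(\phi^2q)'=-2x\phi^2 .\label{ric}
\end{equation}
Since $\phi^2q$ vanishes at both infinities, the second relation shows that $q>0$. Therefore
\begin{equation}
M_-=\tfrac12SS^\dagger=H-\mu+q,\qquad M_+=M_-+2q
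\end{equation}
are positive definite, and both are at least $-\mu$. They satisfy
\begin{equation}
SL_+S^\dagger=2+S^\dagger M_+S .\label{fact}
\end{equation}
Indeed, on expanding the two sides, their difference is multiplication by $-m'''+2[m(q+g\phi^2)]'-2$, which vanishes by Eq.~(\ref{ric}). Identities of this type are known for untrapped solitons\cite{CGNT}. Equation~(\ref{fact}) implies that the compression $\hat L_+$ of $L_+$ to $\phi^\perp$ is positive definite for either sign of $g$.

By the implicit function theorem, $(\phi,\mu)$ then continues analytically in $g$. The state stays positive because zero remains the lowest eigenvalue of $L_-$. Its energy $E=\langle\phi,H\phi\rangle+\frac g2\|\phi\|_4^4$ obeys $dE/dg=\frac12\|\phi\|_4^4$, and $\|\phi\|_4^4\le\|\phi'\|\le C(1+|g|+|E|)$. Thus $E$, $\mu$ and $\langle\phi,H\phi\rangle$ stay bounded on bounded intervals of $g$, and by compactness the branch extends to all real $g$. Every such branch passes through $h_0$ at $g=0$. The positive state is therefore unique, even, and the minimizer of $E$. For $g<0$ we have $\mu\le E\le\frac g2\|h_0\|_4^4$, so $\mu\to-\infty$ as $g\to-\infty$.

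The linearized flow has the invariant plane spanned by $i\phi$ and $\xi=\phi+2g\,\partial_g\phi$. Here $L_+\xi=2g\mu'(g)\phi$ and $\langle\phi,\xi\rangle=1$, so the flow on this plane is a shear. Its symplectic complement is given by $v_1\perp\phi$ and $v_2\perp\xi$. There we project $v_2$ onto $\phi^\perp$ and make the usual Bogoliubov transformation\cite{GS},
\begin{eqnarray}
{\cal B}&=&(L_-^{1/2}\hat L_+L_-^{1/2})^{1/2},\nonumber\\
b&=&{\cal B}^{1/2}L_-^{-1/2}v_1+i{\cal B}^{-1/2}L_-^{1/2}v_2 .\label{bog}
\end{eqnarray}
On $\phi^\perp$ we have $cL_-\le\hat L_+\le CL_-$. Operator monotonicity of the square root gives the same kind of bound for ${\cal B}$. Hence $v\mapsto b$ is symplectic, and is bounded on $L^2$ with a bounded inverse. It transforms the flow into $i\dot b={\cal B}b$.

An eigenvalue $\omega$ of ${\cal B}$ corresponds to $L_+v_1=\omega v_2$ and $L_-v_2=\omega v_1$. Write $v_1=S^\dagger f$ and $\chi=Sf$. Equation~(\ref{fact}) gives
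\begin{equation}
M_-M_+\chi=(\omega^2-1)\chi .
\end{equation}
The case $\chi=0$ is the center-of-mass mode $\omega_1=1$. Together with $i\phi$, it spans the tangent space of ${\cal M}$. All other modes, which we call internal, have $\omega>1$ and $\omega\ge-\mu$.

The internal frequencies are simple within each parity class. To see this, put $\lambda=\sqrt{\omega^2-1}$ and write $M_+\chi=\lambda\tilde\chi$, $M_-\tilde\chi=\lambda\chi$. A solution of given parity is fixed by two numbers at $x=0$. In a two-dimensional eigenspace we could therefore arrange that $\chi>0>\tilde\chi$ just to the right of the origin. Let $x_1\le\infty$ be the first positive zero of $\chi\tilde\chi$, and choose the factor that vanishes there. Its restriction to $|x|<x_1$ gives $M_+$ or $M_-$ the expectation value $\lambda\int_{-x_1}^{x_1}\chi\tilde\chi<0$, a contradiction.

We label the internal frequencies $\omega_j$, $j\ge2$, with parity $(-1)^j$ and in increasing order within each class. Being simple, they are analytic functions of $g$ on the whole real line. For $g\le0$ we have ${\cal B}\le L_-\le H-\mu$ on $\phi^\perp$, and the min-max principle yields
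\begin{equation}
-\mu\le\omega_j\le j-\mu\qquad(g\le0).\label{pinch}
\end{equation}

We also need the limit $j\to\infty$ at fixed $g$. The functions $v_\pm=v_1\pm v_2$ satisfy $(H-\mu-\omega)v_+=-g\phi^2(2v_++v_-)$. Moreover $\|v_-\|\le\|v_+\|$, because $\omega\langle v_1,v_2\rangle=\langle v_1,L_+v_1\rangle>0$. If $\mu+\omega$ is not an integer, expanding $v_+$ in the $h_n$ gives
\begin{equation}
1\le9g^2\sum_{n\ge0}\frac{\|\phi^2h_n\|^2}{(n-\mu-\omega)^2}.
\end{equation}
Since $\sup_x|h_n|\to0$, the sum tends to zero if $\omega\to\infty$ while $\mu+\omega$ stays away from the integers. It follows that $e^{-2\pi i\omega_j}\to e^{-2\pi i\omega_\infty}$, where we define $\omega_\infty=-\mu$.

We can now specify the exceptional set in (I). We require
\begin{equation}
\sum_{i=1}^n e_i\,\omega_{j_i}+l\Omega\notin{\mathbb Z}\quad{\rm whenever}\quad\sum_{i=1}^ne_i\ne0,\label{nonres}
\end{equation}
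for all $n$, all $e_i=\pm1$, all $j_i\in\{2,3,\dots,\infty\}$ and all integers $l$. Each left-hand side is analytic in $g$. By Eq.~(\ref{pinch}) it equals $-\mu\sum e_i+O(1)$ as $g\to-\infty$, so it is not constant. It is therefore an integer for only countably many $g$. As there are countably many conditions, Eq.~(\ref{nonres}) holds outside a countable set. The attractive limit thus settles the repulsive case as well. Note that $g=0$ is exceptional, and that resonances which conserve the number of quasiparticles are allowed.

To prove (I), we construct this number to all orders. The total action of a set of fast oscillators is a classical adiabatic invariant\cite{BGG}, and we follow Kruskal\cite{Kruskal} in expressing it as an integral around a loop. The loop will be built directly from the solution.

Let $u_n=\psi(2\pi n)$ and $a_n=\alpha e^{2\pi in\Omega}$ for $n\in{\mathbb Z}$. Then $u_{n+1}=\Phi(u_n,a_n)$, where $\Phi(\cdot,a)$ is the evolution over one period in the potential ${\rm Re}[ae^{i\Omega t}w]$. Fix $r=s+3$ and suppose that $\varepsilon=\delta(u_0)+|\alpha|$ is small. Let $u_*=D\phi$ be a point of ${\cal M}$ nearest to $u_0$. It exists because $D\phi$ tends weakly to zero for large displacements. The pair $y_n=(u_n-u_*,a_n)$ obeys
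\begin{equation}
y_{n+1}=\Lambda y_n+\sum_{i=2}^rG_i(y_n,\dots,y_n)+O(\|y_n\|^{r+1}),\label{rec}
\end{equation}
with real multilinear maps $G_i$ that are bounded independently of $D$ and $w$.

The operator $\Lambda$ is block triangular. One diagonal block is the rotation of $a$. The other is the linearized flow over a time $2\pi$, conjugated by the unitary $D$. Hence $\|\Lambda^n\|\le C(1+n^2)$, and the spectrum of the complexified $\Lambda$ lies in the compact set
\begin{equation}
\Sigma=\{1,e^{\pm2\pi i\Omega}\}\cup\{e^{\mp2\pi i\omega_j}:2\le j\le\infty\}.
\end{equation}
Assign charge $0$ to the first three points and charge $\pm1$ to $e^{\mp2\pi i\omega_j}$. Let ${\cal S}_\nu$ be the set of products of at most $r$ points of $\Sigma$ with total charge $\nu$. These sets are compact, and by Eq.~(\ref{nonres}) they are disjoint.

We can therefore choose a smooth function on the unit circle,
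\begin{equation}
f_\theta(\zeta)=\sum_{n\in{\mathbb Z}}c_n(\theta)\zeta^n,
\end{equation}
that equals $e^{i\nu\theta}$ near each ${\cal S}_\nu$. We take it to be a trigonometric polynomial in $\theta$, with $f_\theta(\bar\zeta)=\overline{f_\theta(\zeta)}$. The $c_n$ are then real, sum to one, and decay faster than any power of $n$. Define
\begin{eqnarray}
\Gamma_n(\theta)&=&\sum_{n'\in{\mathbb Z}}c_{n'}(\theta)\,u_{n+n'},\\
I_n&=&\frac1{2\pi}\int_0^{2\pi}{\rm Im}\langle\Gamma_n,\partial_\theta\Gamma_n\rangle\,d\theta .
\end{eqnarray}
The sum converges because $\|u_n\|=1$. Neither definition involves $u_*$, so the base point may be chosen afresh at every step.

We first show that $\Phi$ carries each loop very nearly into the next. Expand the solution of Eq.~(\ref{rec}) in powers of $y_0$. The first term is $y^{(1)}_n=\Lambda^ny_0$. For $2\le j\le r$ we have $y_0^{(j)}=0$ and
\begin{equation}
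y^{(j)}_{n+1}-\Lambda y^{(j)}_n=\sum_{i\ge2}\ \sum_{j_1+\dots+j_i=j}G_i(y_n^{(j_1)},\dots,y_n^{(j_i)}).\label{hier}
\end{equation}
By induction, $\|y_n^{(j)}\|$ is at most $\varepsilon^j$ times a polynomial in $|n|$. The sum of these $r$ terms satisfies the exact recursion up to $\varepsilon^{r+1}$ times such a polynomial. Variation of constants and induction on $|n|$ then show that the sum differs from $y_n$ by at most $\varepsilon^{r+1/2}$ for $|n|\le\varepsilon^{-\tau}$, if $\tau>0$ is small enough. Larger $|n|$ are suppressed by the decay of $c_n$. With the notation $\ell(y)=\sum_nc_n(\theta)y_n$, we obtain
\begin{equation}
\ell(y)=\sum_{j=1}^r\ell(y^{(j)})+O(\varepsilon^{r+1/2}),\quad\ell(y^{(j)})=O(\varepsilon^j).\label{ell}
\end{equation}
The same estimates hold for the $\theta$ derivative and for the sequences shifted by one step.

Each sequence $y^{(j)}$ grows at most polynomially, so its Fourier transform is a distribution on the unit circle. This distribution is supported in $\Sigma^j$, the set of products of $j$ points of $\Sigma$. The proof is by induction: the right-hand side of Eq.~(\ref{hier}) has a transform supported in $\Sigma^j$, and $\zeta-\Lambda$ is invertible outside $\Sigma\subset\Sigma^j$. The functional $\ell$ tests these distributions against $f_\theta$. Since charges add, $f_\theta(\zeta_1\cdots\zeta_i)=f_\theta(\zeta_1)\cdots f_\theta(\zeta_i)$ near $\Sigma^{j_1}\times\dots\times\Sigma^{j_i}$ when $j_1+\dots+j_i\le r$. Hence
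\begin{equation}
\ell\big(G_i(y^{(j_1)},\dots,y^{(j_i)})\big)=G_i\big(\ell(y^{(j_1)}),\dots,\ell(y^{(j_i)})\big).
\end{equation}
Now apply $\ell$ to Eq.~(\ref{hier}), sum over $j$ including $j=1$, and use Eq.~(\ref{ell}). Since $\ell(a)=a_0$, the result is
\begin{equation}
\Gamma_1(\theta)=\Phi(\Gamma_0(\theta),a_0)+O(\varepsilon^{r+1/2}).
\end{equation}
The symplectic map $\Phi(\cdot,a_0)$ preserves the loop integral exactly. An integration by parts shows that two loops with bounded derivatives have integrals differing by at most a constant times their uniform distance. Therefore
\begin{equation}
|I_1-I_0|\le C\varepsilon^r .\label{Icons}
\end{equation}

It remains to show that $I$ controls $\delta$. Write $u_0=D(\phi+v)$, and let $b_{\rm int}$ be the internal part of the amplitude in Eq.~(\ref{bog}). By Eq.~(\ref{ell}), the loop is given to first order by $f_\theta(\Lambda)y_0$. This operator multiplies the internal amplitudes by $e^{i\theta}$ and fixes the complementary spectral component. Because $\Lambda$ is triangular, the internal amplitude of $y_0$ is $b_{\rm int}+O(\alpha)$. Thus
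\begin{equation}
I_0=\|b_{\rm int}+O(\alpha)\|^2+O(\varepsilon^3).
\end{equation}
The vector $v$ is the sum of an internal part, a vector tangent to ${\cal M}$, and $\langle\phi,v_1\rangle\xi$. It is orthogonal to the tangent space in the real scalar product, and normalization gives $\langle\phi,v_1\rangle=-\|v\|^2/2$. Hence $\|b_{\rm int}\|$ is comparable to $\|v\|=\delta(u_0)$, and
\begin{equation}
c\,\delta(u_0)^2-C\alpha^2\le I_0\le C\varepsilon^2 .\label{Icoer}
\end{equation}

Equations~(\ref{Icons}) and (\ref{Icoer}) apply at any step at which $\delta+|\alpha|$ is small. Suppose that $\delta\le C_1\eta$ at all steps before $n\le\eta^{-s}$. Then $\delta(u_n)$ is still small, and
\begin{equation}
c\,\delta(u_n)^2\le C\eta^2+Cn(C_1\eta)^{s+3}.
\end{equation}
Choosing first $C_1$ large and then $\eta_0$ small gives $\delta(u_n)\le C_1\eta$. This proves (I).

We turn to weak interactions. All the $\omega_j$ are now close to integers, so the constants above are not uniform in $g$. On the other hand, the evolution over a common period $T$ of the trap and the lattice is close to the identity. Maps of this kind have exponentially accurate invariants\cite{Neishtadt}, which can be computed from finite differences along an orbit\cite{GV}. We adapt this idea to $L^2$. The additional factor $\ln(1/\eta)$ in the exponent of Eq.~(\ref{resII}) will come from the slow departure of orbits from ${\cal M}$.

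Put $\alpha=\kappa g$, and now let $u_n=\psi(nT)$. We have $\mu=\gamma g+O(g^2)$ with $\gamma=\|h_0\|_4^4=(2\pi)^{-1/2}$, so every term of Eq.~(\ref{eq}) except $H$ contains a factor $g$. Treat $\psi$ and $\bar\psi$ as independent functions, and replace $g$ by a complex variable $z$. For small $z$ the contraction argument covers a whole period. Since $e^{-iTH}=1$, it gives
\begin{equation}
u_{n+1}=u_n+zY(u_n,\kappa,z),\label{near}
\end{equation}
where $Y$ is holomorphic and bounded for $\|u\|<4$, $|\kappa|<2$ and $|z|<g_1$, with $g_1$ small.

The ground state continues to a holomorphic family $\phi_z$ with $\|\phi_z\|<2$, and $Y(D\phi_z,0,z)=0$. By Cauchy's estimate, $\|u_n-D\phi_z\|+|\kappa|$ grows by at most a factor $e^{C_0|z|}$ per step while it is at most one. The orbit of $D\phi_z+v$ therefore stays in the domain for $n$ steps if
\begin{equation}
\|v\|+|\kappa|\le e^{-C_0n|z|}.\label{dom}
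\end{equation}

Consider the action of the orbit closed by its chord,
\begin{equation}
A_n(u_0)={\rm Im}\langle u_0,u_n\rangle+\frac g2\int_0^{nT}\|\psi\|_4^4\,dt .
\end{equation}
Its holomorphic extension obeys $|A_n|\le Cn|z|$ under Eq.~(\ref{dom}). For a variation $d\psi$ of the solution, Eq.~(\ref{eq}) gives $\partial_t{\rm Im}\langle\psi,d\psi\rangle=-\frac g2\,d\|\psi\|_4^4$. Hence
\begin{equation}
dA_n=-{\rm Im}\langle u_n-u_0,\,du_n+du_0\rangle .\label{dA}
\end{equation}

By induction from Eq.~(\ref{near}), the coefficients of $z^j$ in $u_n$ and $A_n$ are polynomials in $n$ of degree at most $j$. We may thus differentiate with respect to $n$, order by order in $z$. Set ${\cal K}=-\partial_nA_n$ and ${\cal X}=\partial_nu_n$, both at $n=0$. Equation~(\ref{dA}) gives $d{\cal K}=2\,{\rm Im}\langle{\cal X},du\rangle$. The composition law for iterates gives $\partial_nu_n={\cal X}(u_n)$. It follows that $\partial_n{\cal K}(u_n)=2\,{\rm Im}\langle{\cal X},{\cal X}\rangle=0$, so ${\cal K}$ is conserved to all orders in $z$.

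Let $\Delta$ be the forward difference in $n$, so that $\Delta^jA_0=O(z^j)$. By Newton's formula $\partial_n=\ln(1+\Delta)$, the function
\begin{equation}
K_N=\frac1{zT}\sum_{j=1}^N\frac{(-1)^j}{j}\Delta^jA_0\label{KN}
\end{equation}
agrees with ${\cal K}/zT$ up to $O(z^N)$. Consequently $K_N(u_1)-K_N(u_0)$ vanishes to order $N$ at $z=0$.

Fix a large constant $B\ge8$, and take $g$ so small that $B|g|<g_1$ and $e^{3C_0B|g|}\le2$. Define $\varrho_j=e^{-C_0Bj|g|}$. We substitute $u_0=D\phi_z+v$ and apply the Schwarz lemma in the disk $|z|<B|g|$. If $\|v\|+|\kappa|\le\varrho_{N+1}$, then $K_N(u_1)-K_N(u_0)$ is bounded in this disk by $C2^N$. At $z=g$ we therefore have
\begin{equation}
|K_N(u_1)-K_N(u_0)|\le C(2/B)^N\le C4^{-N}.\label{Kcons}
\end{equation}
In the same way, the $j$th term of Eq.~(\ref{KN}) is at most $CB(2/B)^j$ for complex $(v,\kappa)$ with $\|v\|+|\kappa|\le\varrho_j$. By Cauchy's estimate, its derivatives up to third order are at most $CB(4/B)^j$ on the ball of half that radius. The terms with $j\ge2$ thus contribute $O(1/B)$ to these derivatives, uniformly in $N$.

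The term $j=1$ follows from first-order perturbation theory. At $\kappa=0$ it is $\bar E(u)+O(g)$, uniformly on the complex domain, where
\begin{equation}
\bar E(u)=\frac1{2T}\int_0^T\|e^{-itH}u\|_4^4\,dt-\gamma\|u\|^2
\end{equation}
is invariant under $D$. Using $\int h_0^2h_j^2=\gamma\binom{2j}{j}4^{-j}$, the quadratic part of $\bar E(h_0+v)$ is
\begin{equation}
2\gamma({\rm Re}\langle h_0,v\rangle)^2-\gamma\sum_{j\ge2}\left[1-\frac{2}{4^{j}}\binom{2j}{j}\right]|\langle h_j,v\rangle|^2 .\label{hess}
\end{equation}
Each bracket is at least $1/4$.

At $\kappa=0$ the points of ${\cal M}$ are fixed. Equation~(\ref{dA}) then shows that they are exact critical points of $K_N$, with a common value $K^0$. Write a normalized state as $u=D(\phi+v)$, with $D\phi$ a nearest point. Orthogonality and normalization make the components of $v$ along $h_0$ and $h_1$ of order $(|g|+\|v\|)\|v\|$. Choose first $B$ large and then $g$ small. Taylor's formula and Eq.~(\ref{hess}) give
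\begin{equation}
\frac\gamma8\,\delta(u)^2-C|\kappa|\le K^0-K_N(u)\le C[\delta(u)^2+|\kappa|],\label{Kcoer}
\end{equation}
provided $\delta(u)+|\kappa|$ is small and at most $\varrho_N/2$.

Now take the largest $N$ for which $\varrho_{N+1}\ge\sqrt\eta$. Then $4^{-N}\le16\,\eta^{1/(2C_0B|g|)}$. For small $c$, the errors in Eq.~(\ref{Kcons}) therefore add up to at most $C\eta^2$ over $\eta^{-c/|g|}$ steps. Since $|\kappa|\le\eta^2$, Eq.~(\ref{Kcoer}) gives $\delta(u_n)\le C\eta$. This is much smaller than $\sqrt\eta$, so the conditions for both estimates continue to hold at the next step. Induction on $n$ completes the proof of (II).

The requirement $|g|\gg|\alpha|$ cannot be removed. Take $W=-\cos kx$ with $k\ne0$ and $\alpha>0$, and start from a Gaussian coherent state with complex amplitude $z_0\ne0$. On unit vectors, the evolution over one trap period is $e^{-2\pi i\alpha\hat W}+O(\alpha^2+|g|)$. Here $\hat W$ is diagonal in the $h_j$, with entries $W_j=\langle h_j,Wh_j\rangle$. After $\lfloor1/(2\pi\alpha)\rfloor$ periods,
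\begin{equation}
\psi(t)=e^{-i\hat W}\psi(0)+O(\alpha+|g|/\alpha).
\end{equation}
The Bargmann function of the leading term is proportional to $\sum_je^{-iW_j}(z_0\zeta)^j/j!$, which is of exponential type. That of a Gaussian is the exponential of a quadratic polynomial. The two can agree only if $e^{-iW_j}$ is a geometric sequence. Since $W_j\to0$, this would force $e^{-iW_j}=1$ for all $j$, whereas $W_0=-e^{-k^2/4}$.

The normalized Gaussians form a closed set. Hence, for small $\alpha$ and $|g|/\alpha$, {\it the state is a fixed distance from every Gaussian, squeezed or not, by the time $1/\alpha$}. The same is true of its distance from ${\cal M}$. Raising $|g|/\alpha$ from a small value to a large one thus increases the lifetime of the packet from $1/\alpha$ to at least that of Eq.~(\ref{resII}).

Finally, we return to the classical equation for the center, with the potential of Eq.~(\ref{ExtV}). Assume the conditions of (I) or (II), and suppose that $\sigma^2=\langle\Delta x^2\rangle+\langle\Delta p^2\rangle$ is initially finite. Note that $\sigma\ge1$. Let the nearest point $u_*$ be centered at $(X,P)$, and put $v=\psi-u_*$. The identity
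\begin{equation}
\langle x\rangle-X=\langle v,(x-X)\psi\rangle+\langle(x-X)u_*,v\rangle
\end{equation}
gives $|\langle x\rangle-X|\le C\eta\sigma$, and similarly $|\langle p\rangle-P|\le C\eta\sigma$. The mean lattice force differs by $O(\alpha\eta)$ from its value in $u_*$. Ehrenfest's theorem then yields
\begin{equation}
\frac{d^2\langle x\rangle}{dt^2}=-\langle x\rangle-\beta-\alpha kF\sin(k\langle x\rangle-\Omega t)+{\cal R},\label{cent}
\end{equation}
where $F=\int\phi^2\cos kx\,dx$ and $|{\cal R}|\le C|\alpha|\eta\sigma$. The constants may now depend on $k$.

To bound $\sigma$, consider the internal energy ${\cal V}=\frac12\sigma^2+\frac g2\|\psi\|_4^4$. Since $\|\psi\|_4^4\le\sigma$, the quantity ${\cal V}+g^2$ is comparable to $\sigma^2$. Its rate of change is
\begin{equation}
\dot{\cal V}=-\alpha\,{\rm Re}\langle(\partial_xW)\psi,(p-\langle p\rangle)\psi\rangle .
\end{equation}
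Replace $\langle p\rangle$ by $P$ and insert $\psi=u_*+v$. The term without $v$ vanishes because $\phi$ is real. Moving $p-P$ off $v$ in the term linear in $v$, we find $|\dot{\cal V}|\le C|\alpha|\eta\sigma$. Therefore, throughout the intervals in (I) and (II),
\begin{equation}
|{\cal R}(t)|\le C|\alpha|\eta\,[\sigma(0)+|\alpha|\eta t].\label{Rbound}
\end{equation}
For a static lattice, conservation of energy bounds $\sigma$ at all times. Then $|{\cal R}|\le C|\alpha|\eta$ on the whole interval, with $C$ depending on the initial energy.

In the static case the motion can also be found explicitly. Let $Z=\langle x\rangle+\beta+i\langle p\rangle$. Integrating Eq.~(\ref{cent}) over one period gives $Z(t+2\pi)=e^{-2\pi i\alpha\varpi(|Z(t)|)}Z(t)+O(\alpha\eta)$, where
\begin{equation}
\varpi(A)=kF\cos(k\beta)\,J_1(kA)/A
\end{equation}
and $J_1$ is a Bessel function. The amplitude therefore drifts by $O(\alpha\eta t)$. Summing the resulting phase errors, we obtain
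\begin{eqnarray}
Z(t)&=&e^{-i[1+\alpha\varpi(|Z(0)|)]t}Z(0)\nonumber\\
&&+\,O\big(|\alpha|+|\alpha|\eta t+\alpha^2\eta t^2\big).
\end{eqnarray}
In case (I) with $\eta=|\alpha|$, this fixes the trajectory itself for $t\ll|\alpha|^{-3/2}$, well beyond the time $1/|\alpha|$.

Equation~(\ref{cent}) has the form of Eq.~(\ref{CSeq}), but the Gaussian factor is replaced by the form factor $F$ of the true ground state. The two agree to $O(g)$ for weak interactions. For strong repulsion the density approaches a Thomas-Fermi parabola of radius $R$\cite{Review}, and $F\to3(\sin kR-kR\cos kR)/(kR)^3$ at fixed $kR$. This is negative for $4.5<kR<7.7$, where the Gaussian equation predicts a lattice force of the wrong sign.

Some limitations should be noted. The results concern a weak lattice and an initial shape close to that of the ground state. They do not cover the large interaction quenches simulated in Ref.~\cite{CS}. The constants are not explicit, and (I) does not decide whether a particular $g\ne0$ is exceptional. A small $\delta$ also allows a small fraction of the atoms to reach high energies, so a very slow damping of the oscillation is not excluded.

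In summary, we have proved that a one-dimensional BEC in a harmonic trap and a weak lattice moves as a nearly rigid wave packet for longer than any power of the inverse lattice depth. This holds for all but countably many interaction strengths. For weak interactions and commensurate lattice speeds the lifetime is at least exponential in $1/|g|$, provided $|g|\gg|\alpha|$. The center obeys the classical Eq.~(\ref{cent}), with the error bound of Eq.~(\ref{Rbound}). Since the noninteracting packet is lost after a time $1/|\alpha|$, it is the interactions that keep the condensate classical in this regime.

\end{document}
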